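\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Xc}{X_{\rm can}}
\numberwithin{equation}{section}

\title[Seshadri constants and irregularity]{Seshadri constants, irregularity and products of curves}
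\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a variety of general type, and let $\mu$ be the minimum of $(q(X)-q(Y))/(\dim X-\dim Y)$ over the varieties $Y$ of smaller dimension dominated by $X$. We show that the Seshadri constant of the canonical class at a very general point is at least $2\mu-2$. Equality holds exactly when $X$ is birational to the product of a curve of genus $\mu$ and another variety.
\end{abstract}
\maketitle

\section{Introduction}

On a curve, the number of $1$-forms determines the positivity of the canonical class: $\deg K=2g-2$. Our aim is to show that this formula survives, as a sharp inequality, on every variety of general type.

A guiding principle in the theory of irregular varieties is that a variety with too many $1$-forms for its size is fibred, and that the extremal varieties are products. By the theorem of Castelnuovo and de Franchis, a surface with $p_g<2q-3$ maps onto a curve of genus $\ge2$ (see \cite{DL} for the borderline case). Beauville \cite{Be} proved that a surface fibred in curves of genus $g\ge2$ over a curve of genus $b$ has $q\le b+g$, with equality only if it is birationally a product.

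In higher dimension, Hacon and Pardini \cite{HP} proved that an $n$-fold of maximal Albanese dimension with $\chi(\omega_X)=1$ has $q\le 2n$, and that equality characterizes products of curves of genus $2$. Their work was continued in \cite{JLT}. Pareschi and Popa \cite{PP} proved that $\chi(\omega_X)\ge q-n$ in the absence of irregular fibrations (see also \cite{LP}). Together with the Severi inequality (\cite{Ba}, \cite{Zh}), this gives lower bounds for the canonical volume that are linear in $q$; the most general one is due to Chen and Jiang \cite{CJ}. In the standard examples without irregular fibrations, however, the volume grows at least like $q^n$.

Here we measure the size of $X$ by a local invariant, which is finer than the volume. Let $X$ be of general type and of dimension $n$, and let $x$ be a very general point of its canonical model $\Xc$. The {\em Seshadri constant} of the canonical class is
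$$\eps(X):=\inf_{C\ni x}\frac{K_{\Xc}\cdot C}{\mult_xC},$$
where $C$ runs over the curves through $x$. One has $\eps(X)^n\le\vol(X)$. We compare $\eps(X)$ with
$$\mu(X):=\min_{X\dashrightarrow Y}\frac{q(X)-q(Y)}{\dim X-\dim Y}.$$
The minimum is over all dominant rational maps to smooth varieties of smaller dimension, a point being allowed. Thus $\mu(X)=q(X)/n$, unless the base of some fibration carries more than its share of the $1$-forms. A curve of genus $g$ has $\mu=g$ and $\eps=2g-2$.
\medskip

\noindent{\bf Theorem.}
{\em Let $X$ be a smooth projective variety of general type. Then
$$\eps(X)\ge 2\mu(X)-2,$$
and equality holds if and only if $X$ is birational to $C\times Y$, where $C$ is a curve of genus $\mu(X)$.}
\medskip

This can be read as a form of Beauville's inequality in which the fibration is part of the conclusion. It has the following consequences (Corollaries \ref{CdF} and \ref{products}).
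\begin{itemize}
\item If $X$ dominates no $Y$ with $0<\dim Y<n$ and $q(Y)/\dim Y>q(X)/n$, then
$$q(X)\le n+\tfrac n2\,\eps(X)\le n+\tfrac n2\vol(X)^{1/n}.$$
The first inequality is sharp, and the exponent $1/n$ is optimal.
\item Suppose that $X$ has maximal Albanese dimension, and that its very general points are joined by chains of curves whose Seshadri ratios at very general points are at most $2g-2$. Then $q(X)\le gn$, with equality only if $X$ is birational to a product of curves of genus $g$.
\end{itemize}

Earlier lower bounds for Seshadri constants, such as the bound $1/n$ of Ein, K\"uchle and Lazarsfeld \cite{EKL}, do not involve the irregularity. Di Cerbo and Lombardi \cite{DCL} showed that, in maximal Albanese dimension, Seshadri constants become arbitrarily large on suitable \'etale covers. The difficulty in the Theorem is that the curves approximating $\eps(X)$ may be very singular at $x$ and of arbitrarily large genus. Restricting $1$-forms to them therefore gives little.

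The proof instead uses the Wronskian of the linear systems $|kK_X+\alpha|$, $\alpha\in{\rm Pic}^0(X)$, where $\alpha$ varies with the point at which derivatives are taken. This use of the Poincar\'e bundle is modelled on Vojta's divisors \cite{Vo}. To obtain the sharp constant we reduce modulo a prime $p$ close to $k\eps(X)$, and replace the powers of a maximal ideal by its Frobenius power, as in \cite{MS}. We propagate vanishing along chains of curves, following Nadel \cite{Na} and \cite{EKL}; Hwang \cite{Hw} did the same for log canonical thresholds. We also use the continuous rank functions of Barja, Pardini and Stoppino \cite{BPS} and of Jiang and Pareschi \cite{JP}.

For $\mu\ge1$ the Theorem gives $\vol(X)\ge(2\mu-2)^n$. Products of curves suggest that the right hand side might be multiplied by $n!$. We do not prove this.
\medskip

\noindent{\bf Notation and conventions.}
Varieties are complex and projective, except for parameter spaces and for the reductions modulo $p$. A fibration is a dominant map with irreducible general fibre. For $X$ smooth we write $n=\dim X$ and $q=q(X)$. The Albanese map is $a\colon X\to A$, the dual of $A$ is $\hat A$, and $\cP$ is the pull back of the Poincar\'e bundle to $X\times\hat A$, with fibres $P_\alpha$. We often omit $a^*$. If $H$ is ample on $A$, then $\phi_H\colon A\to\hat A$ is the associated isogeny.

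If $X$ is of general type, we choose a smooth model with a morphism $\pi\colon X\to\Xc$ (cf. \cite{BCHM}) and set $L:=\pi^*K_{\Xc}$. Then $K_X-L$ is effective and $\pi$-exceptional, and $a$ factors through $\pi$. Multiples of $\Q$-divisors are taken sufficiently divisible. In characteristic $p$, the ideal generated by the $p$-th powers of the elements of $\fm$ is denoted by $\fm^{[p]}$.

\section{Preliminaries}

We first collect some facts about chains of curves. We then turn to the bundles on $\hat A$ formed by the spaces $H^0(kL\ot P_\alpha)$, and deduce a first bound for the irregularity.
\medskip

Let $X$ be smooth and let $L$ be any nef and big $\Q$-divisor. Fix a countable algebraically closed field of definition $\Bbbk\subset\C$. The {\em locus} of a point over a field is the smallest subvariety defined over that field and containing the point. A point of $X$ is {\em generic} if its locus over $\Bbbk$ is $X$. All generic points are conjugate under ${\rm Aut}(\C/\Bbbk)$. The {\em width} $w(L)$ is the supremum of $\mult_xD$ over the effective divisors $D\sim_\Q L$, for $x$ generic.

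A {\em pointed curve} $(C,x)$ is an irreducible curve $C$ together with a point $x\in C$ that is generic in $X$. Its {\em ratio} is $L\cdot C/\mult_xC$. Such a curve moves in a family covering $X$, so it meets effective divisors nonnegatively. A {\em system} is a nonempty set of pointed curves invariant under ${\rm Aut}(\C/\Bbbk)$.

A {\em chain} is a sequence $x_0,C_1,x_1,\dots,C_l,x_l$ such that each $(C_i,x_{i-1})$ is a pointed curve, and $x_i$ is a generic point of $C_i$ over the field of definition of everything preceding it. Each $x_i$ is generic in $X$. The {\em locus of the chain} is the locus of $x_l$ over $\overline{\Bbbk(x_0)}$. It contains all the $C_i$. The following is a version of the usual quotient construction (cf. \cite[IV.4]{Ko}).

\begin{lem}\label{quotient}
Let $\cS$ be a system, and consider chains of members of $\cS$. There is a fibration $f\colon X\dashrightarrow Y$, defined over $\Bbbk$, such that:
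\begin{itemize}
\item[a)] for $x$ generic, the fibre $F_x$ through $x$ is the locus of a chain from $x$, and contains the loci of all such chains;
\item[b)] if a subvariety $V$ contains a generic point of $X$, if $z$ is generic in $V$ over a field of definition of $V$, and if $F_z\not\subset V$, then there is $(C,z)\in\cS$ with $C\not\subset V$.
\end{itemize}
\end{lem}
\begin{proof}
For $V$ and $z$ as in b), call $V$ stable if it contains $C$ for all $(C,z)\in\cS$. By conjugation, this does not depend on $z$. Any chain from $z$ is conjugate over $\overline{\Bbbk(z)}$ to a chain that is independent, over $\overline{\Bbbk(z)}$, of the field of definition of $V$. If $V$ is stable, all the points of the latter chain are generic points of $V$. So a stable $V$ contains the loci of all chains from $z$.

Let $F$ be a locus of maximal dimension. It is stable, since otherwise one more step would enlarge it. Let $z$ be generic in $F$. By conjugation, some chain from $z$ has a locus of dimension $\dim F$, and this locus must be $F$. So $F$ is the unique maximal locus $F_z$ from $z$. It is defined over $\Bbbk(z)$, and it is the same for all generic $z\in F$. We let $f$ be the map $z\mapsto F_z$ to the Chow variety.
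\end{proof}

We say that a fibration is {\em $t$-connected} if, for every $t'>t$, its generic fibre is the locus of a chain of positive length whose ratios are all less than $t'$. We say that $X$ is $t$-connected if the constant map is. These notions do not depend on $\Bbbk$. They are unchanged when $L$ is pulled back to a higher model, so we may assume that our fibrations are morphisms of smooth varieties.

A step $x,C,x'$ of a chain is the generic member of a family defined over $\Bbbk$. This family consists of:
\begin{itemize}
\item a smooth variety $T$ and a smooth projective family of connected curves $\rho\colon\cC\to T$;
\item a morphism $\psi\colon\cC\to X$, which on the generic fibre is the normalization of $C$;
\item smooth morphisms $\xi,\xi'\colon T\to X$, giving $x$ and $x'$, where $\xi'$ is the composition of $\psi$ with a section of $\rho$;
\item a relative divisor $\Sigma\subset\cC$ of degree $m=\mult_xC$, giving the scheme $\psi^{-1}(x)$, so that $\psi=\xi\rho$ on $\Sigma$.
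\end{itemize}
One can use the same $T$ for all the steps of a chain.

\begin{lem}\label{step}
Consider such a family over an algebraically closed field. Let $o\in T$, $x=\xi(o)$ and $x'=\xi'(o)$. Let $s$ be a section of a line bundle $M$ on $X$.
\begin{itemize}
\item[a)] If $M\cdot C\le\ell m$ with $\ell\ge0$, then $\ord_{x'}s\ge\ord_xs-\ell$.
\item[b)] In characteristic $p$, if $M\cdot C<pm$ and $s\in\fm_x^{[p]}$, then $s\in\fm_{x'}^{[p]}$.
\end{itemize}
\end{lem}
\begin{proof}
Near $\Sigma_o$ one has $\psi^*\fm_x\subset I_\Sigma+\rho^*\fm_o$. Hence $\psi^*s\in I_\Sigma^e+\rho^*J$. Here $e=\lfloor\ell\rfloor+1$ and $J=\fm_o^{\ord_xs-\lfloor\ell\rfloor}$ in case a), where we may assume $\ord_xs>\ell$, while $e=p$ and $J=\fm_o^{[p]}$ in case b).

Over ${\rm Spec}\,\OO_T/J$, we may therefore regard $\psi^*s$ as a section of $\psi^*M(-e\Sigma)$. This bundle has negative degree on the closed fibre, so the section vanishes. Restricting to the section of $\rho$ gives $\xi'^*s\in J$. Both statements follow, since $\xi'$ is smooth.
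\end{proof}

\begin{lem}\label{mult}
{\rm a)} Let $\cS$ be a system whose fibration is constant. Let $D$ be an effective $\Q$-divisor with $D\cdot C\le\ell\mult_xC$ for all $(C,x)\in\cS$. Then $\mult_VD\le\ell\codim V$ for every subvariety $V$ containing a generic point.

{\rm b)} Let $F$ be the generic fibre of a fibration $X\to Y$. If $\mult_FD\le b$ for all effective $D\sim_\Q L$, then $w(L|_F)\ge w(L)-b$.
\end{lem}
\begin{proof}
a) If $V\ne X$, then Lemmas \ref{quotient}, b) and \ref{step}, a) give $V'\supsetneq V$ with $\mult_{V'}D\ge\mult_VD-\ell$. We conclude by induction on the codimension.

b) Let $s\in H^0(kL)$ have order $j$ along $F$. The normal bundle of $F$ is trivial, so the coefficients of the leading term of $s$ are sections of $kL|_F$. They are not all zero, and they have order at least $\ord_xs-j$ at any $x\in F$.
\end{proof}

Assume now that $q>0$. For an ample $\Q$-class $\theta$ on $A$ and a divisor class $\eta$ on $\hat A$, we set
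$$\tr_\theta\eta:=q\,\frac{\phi_\theta^*\eta\cdot\theta^{q-1}}{\theta^q}.$$
Here $\phi^*_{H/m}=m^{-2}\phi_H^*$, so that $\tr_\theta$ is homogeneous of degree $1$ in $\theta$. For a sheaf $\cF$ on $X$, let $h(\cF)$ be the value of $h^0(\cF\ot P_\alpha)$ for general $\alpha$. The next lemma combines the convexity of continuous rank functions \cite{BPS} with the transformation formula of \cite{JP}. We give the proof because we need it in positive characteristic.

\begin{lem}\label{rank}
In any characteristic, let $\cF$ be the product of a line bundle on $X$ and an ideal of finite colength. Set $\cR:={\rm pr}_{2*}({\rm pr}_1^*\cF\ot\cP)$. Then for $H$ very ample on $A$ and for every integer $\ell\ge1$ one has
$$-\ell\tr_Hc_1(\cR)\ge h(\cF)-h(\cF\ot H^{-\ell}).$$
\end{lem}
\begin{proof}
Let $m$ be prime to the characteristic. Let $X_m\to X$ be the \'etale cover obtained from multiplication by $m$ on $A$. Let $a_m\colon X_m\to A$ be the induced map and $\cF_m$ the pull back of $\cF$. Set $h_m(j):=m^{-2q}h(\cF_m\ot a_m^*H^{-j})$, where the twists are pulled back by $a_m$. Then $h_m(0)=h(\cF)$ and $h_m(\ell m^2)=h(\cF\ot H^{-\ell})$.

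Two general sections of $H$ have no common divisor on $X_m$, and they are invertible where $\cF_m$ is not. The pencil trick therefore gives $h_m(j-1)+h_m(j+1)\ge2h_m(j)$. By convexity,
\begin{equation}\label{convex}
h_m(m)\le h(\cF)-\frac1{\ell m}\bigl(h(\cF)-h(\cF\ot H^{-\ell})\bigr).
\end{equation}

Pull back ${\rm pr}_1^*(\cF\ot P_\alpha)\ot\cP$ to $X_m\times A$, using $\phi_H$ on the second factor, and twist by ${\rm pr}_2^*H^m$. The result is ${\rm pr}_1^*(\cF_m\ot P_\alpha\ot a_m^*H^{-m})\ot\sigma^*H^m$, where $\sigma(x,z)=a_m(x)+z$. For general $\alpha$ its space of sections has dimension $m^{2q}h_m(m)\chi(H^m)$.

On the other hand, its direct image on $A$ is the sum of $m^{2q}$ translates of $\phi_H^*\cR$, twisted by $H^m$. For $m\gg0$, Serre vanishing gives
$$h_m(m)=\frac{\chi(\phi_H^*\cR\ot H^m)}{\chi(H^m)}=h(\cF)+\frac1m\tr_Hc_1(\cR)+O(m^{-2}).$$
We compare this with \eqref{convex} and let $m\to\infty$.
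\end{proof}

For the rest of this section $X$ is of general type and $L=\pi^*K_{\Xc}$. For $k\gg0$, the spaces $H^0(kL\ot P_\alpha)$ are the fibres of a vector bundle $\cE$ on $\hat A$, of rank $N\sim k^nL^n/n!$. The positive definite hermitian form $\frac n{L^n}\int_X i\,\omega\wedge\bar\omega\wedge L^{n-1}$ on $H^0(\Omega^1_X)$ defines an ample $\Q$-class $\eta_L$ on $\hat A$. By the Grothendieck--Riemann--Roch theorem, the leading term of $c_1(\cE)$ is the direct image of $c_1(\cP)^2(kL)^{n-1}/2(n-1)!$. Writing $c_1(\cP)$ in a basis of $1$-forms, one finds
\begin{equation}\label{c1}
c_1(\cE)=-\frac Nk\,\eta_L+O(k^{n-2}),\qquad \tr_\theta\eta_L=n\,\frac{\theta\cdot L^{n-1}}{L^n}.
\end{equation}

For $x$ generic and $s\ge0$ we set
$$\beta(s):=\lim_{k\to\infty}\frac{h^0(kL\ot\fm_x^{\lceil ks\rceil})}{N}.$$
Up to the factor $L^n$, this is the volume of a class on the blow up of $x$. It vanishes for $s>w(L)$. The limit is unchanged if $kL$ is twisted by a bundle $P_\alpha$ depending on $k$, because there is $k_0$ such that $k_0L\ot P_\alpha$ is globally generated for all $\alpha$.

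\begin{prop}\label{average}
One has $q\le n+\int_0^\infty\beta(s)\,ds$.
\end{prop}
\begin{proof}
Let $\theta$ be the $\Q$-polarization dual to $\eta_L$, so that $\phi_\theta^*\eta_L=\theta$. By \eqref{c1}, $\theta\cdot L^{n-1}=qL^n/n$. Let $\mathcal V$ be the pull back of $\cE$ by $x\mapsto\alpha(x):=-\phi_{k\theta}(a(x))$. Then $c_1(\mathcal V)=-Nk\,\theta+O(k^n)$.

Filter the fibre $H^0(kL\ot P_{\alpha(x)})$ of $\mathcal V$ by the order of vanishing at $x$. This gives a filtration of $\mathcal V$ whose $j$-th quotient is a subsheaf of ${\rm Sym}^j\Omega_X^1\ot M$, where $M\equiv k(L-2\theta)$. If $r_j$ is the rank of this quotient, then $\sum jr_j=Nk(\int\beta+o(1))$.

The tangent sheaf of $\Xc$ is semistable with respect to $K_{\Xc}$, by a theorem of Enoki (see \cite[Thm. A]{Gu}). Its restriction to a general complete intersection curve of high degree is then semistable, and so are the symmetric powers of the dual. So the $j$-th quotient has slope at most $M\cdot L^{n-1}+jL^n/n$. Summing over $j$ and dividing by $NkL^n/n$, we get $-q\le n-2q+\int\beta$ in the limit.
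\end{proof}

The main estimate needs a different polarization on $A$. It is chosen in the manner of John's maximal ellipsoid.

\begin{lem}\label{John}
Let $\lambda>1$. There are an ample $\Q$-class $\theta$ on $A$, and a positive rational combination $\gamma$ of curves moving in families that cover $X$, such that:
\begin{itemize}
\item[a)] $L-a^*\theta$ is big;
\item[b)] $a^*\theta\cdot\gamma=1$ and $K_X\cdot\gamma<\lambda$;
\item[c)] $\lambda\theta^{q-1}/\theta^q-a_*\gamma$ is homologous to an effective rational cycle.
\end{itemize}
\end{lem}
\begin{proof}
The nef real classes $\theta$ such that $K_X-a^*\theta$ is pseudoeffective form a compact set, which contains ample classes. Let $\theta_0$ maximize $\theta^q$ on this set. The set $U$ of ample classes with $\theta^q>\theta_0^q$ is convex, and $K_X-a^*U$ misses the pseudoeffective cone. So there is a curve class $\gamma_0\neq0$ that is nonnegative on this cone and nonpositive on $K_X-a^*U$.

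Since $K_X$ is big, we may assume $K_X\cdot\gamma_0=1$. Then $a_*\gamma_0$ is at least $1$ on $U$ and at most $1$ at $\theta_0$. Thus it defines the tangent hyperplane to $U$ at $\theta_0$, that is, $a_*\gamma_0\equiv\theta_0^{q-1}/\theta_0^q$.

By \cite{BDPP}, $\gamma_0$ is a limit of positive combinations of curves in covering families. Pushing forward to $\Xc$ shows that $L-a^*\theta_0$ is pseudoeffective. Moreover $(\lambda-1)\theta_0^{q-1}$ lies in the interior of the cone of curves of $A$. So it suffices to take $\theta$ near $c\,\theta_0$, with $c<1$ near $1$, and $\gamma$ near $\gamma_0$, suitably rescaled. For c), recall that numerical and homological equivalence agree for rational $1$-cycles.
\end{proof}

\section{The theorem}

We now come to the main result.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of general type. Then $\eps(X)\ge2\mu(X)-2$. Equality holds if and only if $X$ is birational to $C\times Y$, where $C$ is a curve of genus $\mu(X)$.
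\end{thm}

The curves that approximate $\eps(X)$ generate a fibration. We will reduce to the case in which its base is regular, and this case is treated in the next proposition. When equality holds, the fibres have the largest possible width. Lemma \ref{extremal} then produces a curve that computes $\eps(X)$ and is smooth at the marked point. This curve is the factor $C$.

\begin{prop}\label{key}
Let $X$ be of general type and of maximal Albanese dimension. Let $f\colon X\to Y$ be a $t$-connected fibration with $q(Y)=0$, and let $F$ be its generic fibre. Then
$$q\le n(1+t/2).$$
If equality holds, then $w(L|_F)\ge t\dim F$.
\end{prop}
\begin{proof}
For curves this is clear, so let $n\ge2$. Note that $t\ge\eps(X)>0$. Set $\nu:=1+t/2$ and fix $\lambda>1$. We choose:
\begin{itemize}
\item a chain with locus $F$ and ratios less than $\lambda t$;
\item $\theta$ and $\gamma$ as in Lemma \ref{John}, and a very ample multiple $H$ of $\theta$;
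\item $1$-forms $\omega_1,\dots,\omega_n$ with $\omega_1\wedge\dots\wedge\omega_n\ne0$;
\item a small rational number $\delta>0$.
\end{itemize}
We spread out, over a finitely generated ring, the varieties and maps, these data, the families of curves, and the finitely many sections used in Step 3. For every large prime $p$ we pass to a geometric fibre of characteristic $p$, keeping the same notation. On this fibre $H^1(\OO_Y)=0$, and the two ends of a general member of the family of chains form a general pair of points in a fibre of $f$.

Let $k$ be the largest multiple of a fixed, sufficiently divisible integer such that $k\lambda t\le p$. All limits are taken as $p\to\infty$, along a subsequence if necessary. Thus $p/k\to\lambda t$.

For a line bundle $M$ and general $(x,\alpha)$, let $r(M)$ be the rank of
$$H^0(M\ot P_\alpha)\longrightarrow M\ot P_\alpha\ot\OO_X/\fm_x^{[p]},$$
and let $\kappa(M)$ be the dimension of its kernel. Write $r=r(kL)$ and $\kappa=\kappa(kL)$, so that $r+\kappa=N$. Define $u\ge0$ by $u^n=\lim\kappa/N$. There is a constant $c>0$, independent of $\delta$, such that $kL\ot P_\alpha$ separates $ck$-jets at a general point. So $u$ is bounded away from $1$, independently of $\delta$.

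For $M=kL$, the maps above form a map of vector bundles ${\rm pr}_2^*\cE\to\mathcal J$ on $X\times\hat A$. Let $\cG$ be its image, a sheaf of rank $r$.
\smallskip

{\em Step 1: one has $c_1(\cG)={\rm pr}_1^*G-{\rm pr}_2^*\eta$, with $G$ effective.}

Let $\cK_x\subset\cE$ be the kernel of the map restricted to $\{x\}\times\hat A$. It is a saturated subsheaf. Let $x,x'$ be general points of a general fibre of $f$. Applying Lemma \ref{step}, b) to each step of the chain, we see that a section of $kL\ot P_\alpha$ lying in $\fm_x^{[p]}$ also lies in $\fm_{x'}^{[p]}$. Since $\cK_x$ and $\cK_{x'}$ have the same rank, they are equal.

For general $x$, the restriction of $\det\cG$ to $\{x\}\times\hat A$ is $\det(\cE/\cK_x)$. So the morphism $X\to{\rm Pic}(\hat A)$ defined by $\det\cG$ factors rationally through $Y$. It is constant, since $H^1(\OO_Y)=0$. The seesaw principle gives the required expression, with
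$$\eta=c_1(\cK_x)-c_1(\cE).$$
The class $G$ is effective because $\cG$ is globally generated on $X\times\{\alpha\}$.
\smallskip

{\em Step 2: the class
\begin{equation}\label{W}
kL+\frac p2K_X+c_1(\cP)+\frac\eta r
\end{equation}
on $X\times\hat A$ is $\Q$-effective.}

Let $\Omega_i\subset\Omega_X^1$ be the saturation of the subsheaf generated by $\omega_1,\dots,\omega_i$. Outside a set of codimension $2$, this is a flag of subbundles with quotients $\OO(D_i)$. Here $D_i\ge0$ and $\sum D_i\sim K_X$.

Filter $\mathcal J$ by the powers of $\fm_x$, and refine the filtration using this flag and the lexicographic order. The quotients are the line bundles $\cP(kL+\sum b_iD_i)$, for $b\in\{0,\dots,p-1\}^n$. Let $\Lambda$ be the set of those $b$ for which the corresponding quotient of the induced filtration of $\cG$ is nonzero. Then $\Lambda$ has $r$ elements, and the class
\begin{equation}\label{W0}
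\sum_{b\in\Lambda}\Bigl(kL+c_1(\cP)+\sum_ib_iD_i\Bigr)-c_1(\cG)
\end{equation}
is effective.

For general $(x,\alpha)$, let $W$ be the graded space of initial forms of the image of $H^0(kL\ot P_\alpha)$ in $\OO_X/\fm_x^{[p]}$. Then $\Lambda$ is the set of leading exponents of $W$. We claim that $W$ is closed under partial derivatives.

Fix $\alpha$ and use local \'etale coordinates. An element of $W$ of degree $j$ is the initial form of a section $s(x,\cdot)$ that depends regularly on $x$ and satisfies
$$s(x,y)\in(y-x)^j+\bigl((y_1-x_1)^p,\dots,(y_n-x_n)^p\bigr).$$
The derivative $\partial s/\partial x_i$ is again a family of global sections. Since $p$-th powers have derivative zero, it lies in the analogous ideal with $j-1$ in place of $j$. Its term of degree $j-1$ is minus the $i$-th derivative of the initial form of $s$. This proves the claim.

All exponents are less than $p$. Hence $\Lambda$ is a {\em lower set}: if $b\in\Lambda$ and $0\le b'\le b$ coordinatewise, then $b'\in\Lambda$. In particular $\sum_{b\in\Lambda}b_i\le rp/2$ for each $i$. So $r$ times the class \eqref{W} is obtained from \eqref{W0} by adding $G$ and nonnegative multiples of the $D_i$. This completes Step 2. Restricting to a general $\{x\}\times\hat A$, we also see that $\eta$ is nef.
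\smallskip

{\em Step 3: one has
\begin{equation}\label{trace}
\Theta:=\lim\frac{k\tr_\theta\eta}{r}\le n\,\frac{1-u^{n-1}}{1-u^n}+O(\delta).
\end{equation}}

For $\delta$ small, $L-\delta\theta$ comes from an ample class on $\Xc$. By \eqref{c1} and Serre vanishing, which is uniform over the base ring,
$$-\delta k\tr_\theta c_1(\cE)=h(kL)-h(kL-\delta k\theta)+\bigl(O(\delta^2)+o(1)\bigr)N.$$
Lemma \ref{rank}, applied to $kL\ot\fm_x^{[p]}$, gives
$$-\delta k\tr_\theta c_1(\cK_x)\ge\kappa-\kappa(kL-\delta k\theta).$$
By Lemma \ref{John}, a), a fixed multiple of $L-\theta$ has a nonzero section. Multiplying by a power of it shows that $r(kL-\delta k\theta)\ge r((1-\delta)kL)$. Therefore
\begin{equation}\label{diff}
\delta k\tr_\theta\eta\le r-r\bigl((1-\delta)kL\bigr)+\bigl(O(\delta^2)+o(1)\bigr)N.
\end{equation}

It remains to bound $\kappa':=\kappa((1-\delta)kL)$ from above. Fix a lexicographic valuation at a point of $X$. In characteristic zero, the Okounkov body of $L$ has volume $L^n/n!$. Choose a convex body $\Delta$ in its interior with $\vol\Delta\ge(1-\delta)^nL^n/n!$. For $k\gg0$, every lattice point within bounded distance of $\delta k\Delta$ is the value of a section of $\delta kL$ that is a monomial in finitely many fixed sections (\cite[\S1]{KK}). This remains true modulo $p$.

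The product of a section of $\delta kL$ with an element of the kernel for $(1-\delta)kL$ lies in the kernel for $kL$. We apply the Brunn--Minkowski inequality to the sets of values of these kernels, thickened by unit cubes. If $\kappa'>0$, it gives
$$\kappa^{1/n}\ge\kappa'^{\,1/n}+\delta k(\vol\Delta)^{1/n}.$$
In every case, $\lim\kappa'/N\le\max(0,u-\delta+\delta^2)^n$. So the right hand side of \eqref{diff}, divided by $N$, is in the limit at most
$$1-u^n-(1-\delta)^n+\max(0,u-\delta)^n+O(\delta^2)=n\delta(1-u^{n-1})+O(\delta^2).$$
Since $r/N\to1-u^n$, this proves \eqref{trace}.
\smallskip

{\em Step 4: the inequality.}

Restrict the class \eqref{W} to the graph of $x\mapsto\alpha-j\phi_H(a(x))$, where $j$ is an integer and $\alpha$ is general. Write $jH=\tau k\theta$. We find that
$$L+\frac p{2k}K_X-2\tau\theta+\tau^2\,\frac kr\,\phi_\theta^*\eta$$
is numerically equivalent to an effective $\Q$-divisor on $X$. So it has nonnegative degree on $\gamma$.

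Homological equivalence is preserved by reduction and $\eta$ is nef. Hence Lemma \ref{John}, c) gives $\phi_\theta^*\eta\cdot a_*\gamma\le\lambda\tr_\theta\eta/q$. We choose $j$ so that $\tau\to\lambda^2\nu$, and use $L\cdot\gamma\le K_X\cdot\gamma<\lambda$. In the limit we get
$$\lambda^2\nu-2\lambda^2\nu+\lambda^5\nu^2\Theta/q\ge0,$$
that is, $q\le\lambda^3\nu\Theta$. By \eqref{trace}, if $\delta$ is small enough then
\begin{equation}\label{final}
q\le\lambda^4\,n\nu\,\frac{1-u^{n-1}}{1-u^n}.
\end{equation}
The fraction is at most $1$. Letting $\lambda\to1$ gives $q\le n\nu$.
\smallskip

{\em Step 5: the case of equality.}

Assume $q=n\nu$. The fraction in \eqref{final} extends continuously to $[0,1]$, and equals $1$ only at $u=0$. So $u\to0$ as $\lambda\to1$.

In characteristic $p$, for general $(x,\alpha)$, we have
$$h^0(kL\ot P_\alpha\ot\fm_x^j)\le\kappa+\#\{b\in\Lambda:\ b_1+\dots+b_n\ge j\}.$$
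By semicontinuity the same bound holds in characteristic zero. Harris' inequality \cite{Ha} states that a lower set and an upper set in a product of chains are negatively correlated. So the last term is at most $r$ times the proportion of $b\in\{0,\dots,p-1\}^n$ with $\sum b_i\ge j$. Letting $p\to\infty$ and then $\lambda\to1$, we obtain
$$\beta(s)\le\vol\{b\in[0,1]^n:\ t(b_1+\dots+b_n)\ge s\}.$$
The integral of the right hand side over $s\ge 0$ is $nt/2=q-n$. By Proposition \ref{average}, equality holds for almost all $s$. Hence $w(L)\ge nt$.

Let $e=\dim Y$. If $e=0$ we are done. Otherwise $I_F^{ep}\subset\fm_x^{[p]}$ for $x\in F$, so $h^0(kL\ot P_\alpha\ot I_F^{ep})\le\kappa$. This bound also holds in characteristic zero. Suppose that some effective $D\sim_\Q L$ has $\mult_FD>et$. Multiplying a power of its equation by arbitrary sections would give a positive lower bound for $\kappa/N$, uniform for $\lambda$ near $1$. This contradicts $u\to0$. So Lemma \ref{mult}, b) gives $w(L|_F)\ge(n-e)t$.
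\end{proof}

By Lemma \ref{mult}, a), a $t$-connected variety of dimension $d$ has width at most $dt$. We now study the extremal case.

\begin{lem}\label{extremal}
Let $Z$ be smooth of dimension $d$, and let $L$ be nef and big on $Z$. Assume that $Z$ is $t$-connected and that $w(L)\ge dt$. Then there is a pointed curve $(C,x)$ with $\mult_xC=1$ and $L\cdot C\le t$.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Choose $t'>t$ with $(d-1)t'<dt$. We claim that a generic point $x$ carries only finitely many pointed curves of ratio at most $t'$. Otherwise, some of these curves are dense in a subvariety $V\ni x$ of dimension at least $2$. For every effective $D\sim_\Q L$, Lemmas \ref{step} and \ref{mult} give
$$\mult_xD-t'\le\mult_VD\le(d-2)t'.$$
This contradicts $w(L)\ge dt$.

It follows that some pointed curve has ratio at most $t$. Let $m$ be its multiplicity. Let $\cS$ be the system of its conjugates; their curves $C$ are all numerically equivalent. Let $F$ be the generic fibre of the fibration of $\cS$. Then $F$ is $t$-connected, and $w(L|_F)\ge t\dim F$ by Lemma \ref{mult}. If $F\ne Z$, we conclude by induction. So we assume $F=Z$, and prove that $m=1$.

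By Lemma \ref{quotient} there is a chain in $\cS$ whose locus grows at each step until it fills $Z$. By the claim, $C_i$ is defined over $\overline{\Bbbk(x_{i-1})}$. So each step adds exactly one dimension, and the chain is $x_0,C_1,\dots,C_d,x_d$. Let $V$ be the locus of the first $d-1$ steps. It is a divisor that contains $x_{d-1}$ but not $C_d$. Hence $V\cdot C\ge m$.

Given $\delta>0$, take an effective $D\sim_\Q L$ with $\mult_{x_0}D\ge dt-\delta$. By Lemma \ref{step}, $D=cV+D'$ with $c\ge t-\delta$ and $D'\ge0$. Then $cV\cdot C\le tm$, so $V\cdot C=m$ for $\delta$ small. Also $D'\cdot C\le\delta m$, so $\mult_{x_0}D'\le d\delta$ by Lemma \ref{mult}. Since $c\le t$, letting $\delta\to0$ gives $\mult_{x_0}V\ge d$. By Lemma \ref{step}, the multiplicity of $V$ drops by at most $1$ at each step. As it vanishes at $x_d$, we get
$$\mult_{x_i}V=d-i\qquad(0\le i\le d).$$

Let $s$ be an equation of $V$, and let $f_i$ be its initial form at $x_i$. The {\em vertex} of a form $g$ is the space of vectors $v$ with $\partial_vg=0$. Denote its codimension by $e(g)$. We show that
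\begin{equation}\label{vertex}
e(f_{i-1})\ge e(f_i)+1\qquad(1\le i\le d).
\end{equation}

Spread out $(C_i,x_{i-1})$ to a family $\cC\to T$ as in Section 2, omitting the point $x_i$. We may assume that $\xi$ is \'etale and that the components of $\Sigma$ are sections. Let $o\in T$ be the point corresponding to $(C_i,x_{i-1})$. We use $\xi$ as a system of coordinates centred at $o$.

The section $\psi^*s$ vanishes to order $d-i$ along $\cC_o$, and it lies in $I_\Sigma+\rho^*\fm_o^{d-i+1}$. So the coefficients of its leading term along $\cC_o$ are sections of $\psi^*V-\Sigma$, which has degree $0$. The leading term is therefore $g(\xi)\sigma$. Here $g$ is a form of degree $d-i$, and $\sigma$ is a section of $\psi^*V$ on $\cC_o$ with divisor $\Sigma_o$.

At the point $y\in\cC_o$ over $x_i$ the map $\psi$ is smooth, and $g(\xi)\sigma(y)=f_i\circ d\psi$. Hence $e(g)=e(f_i)$. For the same reason, at a general point of $\cC_o$ the line $\ker d\psi$ projects onto a line in the vertex of $g$.

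Now work at a point of $\Sigma_o$. Let $\zeta$ be an equation of the component of $\Sigma$ through it, and let $b$ be the multiplicity of this component. In coordinates, $\psi=\xi+\zeta^bv(\xi,\zeta)$ with $v:=v(0,0)\ne0$. Give $\xi$ weight $1$ and $\zeta$ weight $1/b$. The part of $\psi^*s$ of lowest weight is $f_{i-1}(\xi+\zeta^bv)$.

Every monomial of $\psi^*s$ has degree at least $d-i$ in $\xi$, so $\partial_v^2f_{i-1}=0$. Comparing the coefficients of $\zeta^b$ in degree $d-i$, we see that $\partial_vf_{i-1}$ is a nonzero multiple of $g$. Thus the vertex of $g$ contains the vertex of $f_{i-1}$ and also the vector $v$, which is not in the latter. This proves \eqref{vertex}.

It follows that $e(f_1)\ge d-1$. So for $i=1$ the vertex of $g$ is the line $\C v$, and $\ker d\psi$ projects onto this same line at all general points of $\cC_o$. In other words, the tangent vector $v$ to $T$ induces the trivial first order deformation of $C_1$ in $Z$.

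Since $o$ is generic, the image of $T$ in the Hilbert scheme has dimension less than $d$. So $C_1$ is defined over a field of transcendence degree less than $d$ over $\Bbbk$. The point $x_0$ has transcendence degree $d$, hence it is a generic point of $C_1$ over that field. In particular it is a smooth point, and $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mu=\mu(X)$ and $\eps=\eps(X)$. If $\mu\le1$, then $\eps>0\ge2\mu-2$, and $X$ has no factor of genus $\mu$. So we assume $\mu>1$.

Let $B\subset A$ be an abelian subvariety, and let $e$ be the dimension of the general fibre of $X\to A/B$. The image of this map generates $A/B$, so its smooth models have irregularity at least $q-\dim B$. The definition of $\mu$ gives
\begin{equation}\label{slope}
\dim B\ge\mu e.
\end{equation}
Taking $B=0$, we see that $X$ has maximal Albanese dimension.

For $t>\eps$, consider the system of all pointed curves of ratio less than $t$. Its fibration $f\colon X\to Y$ is independent of $t$ when $t$ is near $\eps$. So $f$ is $\eps$-connected. Let $F=f^{-1}(y)$ be a generic fibre, and let $B$ be the abelian subvariety generated by the differences of points of $a(F)$.

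Replace $Y$ by the component through $y$ of the fibre of its Albanese map, and repeat until a variety $Y'\ni y$ with $q(Y')=0$ is reached. Set $X':=f^{-1}(Y')$. At each stage, $X$ is replaced by a component of a generic fibre of a morphism to an abelian variety. Such a morphism factors through the canonical model. Its generic fibre there has canonical singularities, and the canonical class of this fibre is obtained by restriction. Hence $X'$ is smooth, of general type and of maximal Albanese dimension, and $L|_{X'}$ is the pull back of the canonical class of $X'_{\rm can}$. The fibration $X'\to Y'$ has generic fibre $F$ and is $\eps$-connected.

The map $X\to A/B$ factors through the Albanese map of $Y$, so $X'$ lies in one of its generic fibres. Since $X'\supset F$, we get from \eqref{slope} and Proposition \ref{key}
\begin{equation}\label{chain}
\mu\dim X'\le\dim B\le q(X')\le(1+\eps/2)\dim X'.
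\end{equation}
This proves that $\eps\ge2\mu-2$. If $X$ is birational to $C\times Y$ with $g(C)=\mu$, then the copies of $C$ show that $\eps\le2\mu-2$.

Conversely, assume $\eps=2\mu-2$. Then equality holds throughout \eqref{chain}, so $w(L|_F)\ge\eps\dim F$ by Proposition \ref{key}. By Lemma \ref{extremal}, there is a curve $C$ through a generic point of $X$ with $L\cdot C\le2\mu-2$.

Let now $B$ be the abelian subvariety generated by $C$, and set $b=\dim B$. Let $Z\supset C$ be the component of the fibre of $X\to A/B$, and set $e=\dim Z$. By \eqref{slope}, $b\ge\mu e>e$. On the normalization of $C$, the $1$-forms of $B$ generate a subsheaf $\mathcal V$ of the pull back of $\Omega_Z^1$. It has rank $e$, and $h^0(\mathcal V)\ge b$. Dividing by $e-1$ general sections gives $h^0(\det\mathcal V)\ge b-e+1\ge2$. Since $C$ is not rational, $\deg\mathcal V\ge b-e+1$.

On the other hand, $\det\mathcal V$ is generated by restrictions of sections of $K_Z$. These all vanish on $K_Z-L|_Z$, so $\deg\mathcal V\le L\cdot C$. Therefore
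$$2(\mu-1)\ge e(\mu-1)+1,$$
and $e=1$.

So $C=Z$ is the generic fibre of the Stein factorization $X\to Y_1$ of $X\to A/B$, and $2g(C)-2=L\cdot C\le2\mu-2$. Hence $\mu\le b\le g(C)\le\mu$. Thus $g(C)=\mu$, and $H^1(X,\Q)\to H^1(C,\Q)$ is surjective.

We conclude as in \cite{Be} and \cite{HP}. Over an open subset of $Y_1$, the monodromy on $H^1(C)$ is trivial and the polarized Hodge structure is constant. By Torelli's theorem the fibres are all isomorphic to $C$. So the family is given by a representation of the fundamental group in the finite group ${\rm Aut}(C)$. This group acts faithfully on $H^1(C)$, so the representation is trivial. Hence $X$ is birational to $C\times Y_1$.
\end{proof}

\begin{cor}\label{CdF}
Let $X$ be of general type. Assume that $X$ dominates no variety $Y$ with $0<\dim Y<n$ and $q(Y)/\dim Y>q/n$. Then
$$q\le n+\tfrac n2\,\eps(X)\le n+\tfrac n2\vol(X)^{1/n}.$$
\end{cor}
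\begin{proof}
The assumption says that $\mu(X)=q/n$.
\end{proof}

The conclusion holds in particular if $X$ has no higher irrational pencils, that is, no fibrations with $0<\dim Y<n$ and $q(Y)>\dim Y$.

\begin{cor}\label{products}
Let $X$ be of general type and of maximal Albanese dimension, and let $g\ge2$. If $X$ is $(2g-2)$-connected, then $q(X)\le g\dim X$. Equality holds if and only if $X$ is birational to a product of curves of genus $g$.
\end{cor}
\begin{proof}
Let $f\colon X\to Y$ be surjective, with $Y$ of general type. Wedging with $1$-forms shows that $K_X-f^*K_Y$ is effective. Passing to moving parts, $L_X-f^*L_Y$ is $\Q$-effective. So the image of a pointed curve that is not contracted has no larger ratio, and $Y$ is $(2g-2)$-connected.

We show by induction on $\dim Y$ that $q(Y)\le g\dim Y$ for every $Y$ dominated by $X$. Passing to the Albanese image, we may assume that $Y$ has maximal Albanese dimension. If $Y$ is of general type, then $\mu(Y)\le g$ by Theorem \ref{main}. If it is not, then by Ueno's theorem its Albanese image is invariant under a nonzero abelian subvariety, and $\mu(Y)\le1$. In both cases the inductive assumption gives $q(Y)\le g\dim Y$.

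If $q(X)=g\dim X$, it follows that $\mu(X)=g$. Since $\eps(X)\le2g-2$, Theorem \ref{main} shows that $X$ is birational to $C\times Y$ with $g(C)=g$. The variety $Y$ satisfies the same assumptions, and $q(Y)=g\dim Y$. We conclude by induction. The converse is clear.
\end{proof}

\section{Examples}

The first example shows that Theorem \ref{main} is sharp in every dimension, and that $\mu(X)$ cannot be replaced by $q/n$. The second shows that the exponent in Corollary \ref{CdF} cannot be improved even when there are no irregular fibrations at all.

\begin{ex}
{\rm Let $X=C_1\times\dots\times C_n$, with genera $2\le g_1\le\dots\le g_n$. A subvariety of dimension $e$ dominates the product of some $e$ of the factors. So it generates an abelian subvariety of dimension at least $eg_1$. Applying this to the fibres of a map $X\dashrightarrow Y$ gives $\mu(X)\ge g_1$, and the projection that forgets $C_1$ gives equality. Hence
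$$\mu(X)=g_1,\qquad\eps(X)=2g_1-2.$$
Keeping $g_1$ fixed, one can make $q/n$ arbitrarily large. If all the genera are equal to $g$, then $q=n+\frac n2\eps(X)$ and $\vol(X)=n!\,(2g-2)^n$.}
\end{ex}

\begin{ex}
{\rm Let $X$ be the $n$-th symmetric product of a curve $C$ of genus $g>n$ with simple Jacobian. Then $X$ is of general type and of maximal Albanese dimension, with $q=g$. Every variety of smaller dimension dominated by $X$ is regular, so $\mu(X)=g/n$. The map $C^n\to X$ has degree $n!$, so $\vol(X)\le(2g-2)^n$. Thus
$$\frac{2(q-n)}n\le\eps(X)\le\vol(X)^{1/n}\le2q-2.$$
For fixed $n$, both bounds of Corollary \ref{CdF} therefore have the correct order of growth.}
\end{ex}

\begin{thebibliography}{BCHM}

\bibitem[Ba]{Ba} M. A. Barja, {\em Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).

\bibitem[BPS]{BPS} M. A. Barja, R. Pardini, L. Stoppino, {\em Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020).

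\bibitem[Be]{Be} A. Beauville, {\em L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France 110 (1982).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, {\em The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[CJ]{CJ} M. Chen, Z. Jiang, {\em On general type varieties admitting global holomorphic forms}, arXiv:2211.00926.

\bibitem[DCL]{DCL} L. F. Di Cerbo, L. Lombardi, {\em Moving Seshadri constants, and coverings of varieties of maximal Albanese dimension}, arXiv:1902.04098.

\bibitem[DL]{DL} J. Du, S. Ling, {\em Algebraic surfaces of general type with $p_g=2q-3$}, arXiv:2612.04806.

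\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, {\em Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[Gu]{Gu} H. Guenancia, {\em Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016).

\bibitem[HP]{HP} C. D. Hacon, R. Pardini, {\em Birational characterization of products of curves of genus 2}, Math. Res. Lett. 12 (2005).

\bibitem[Ha]{Ha} T. E. Harris, {\em A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem[Hw]{Hw} J.-M. Hwang, {\em Log canonical thresholds of divisors on Fano manifolds of Picard number 1}, Compos. Math. 143 (2007).

\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz, S. Tirabassi, {\em Characterization of products of theta divisors}, Compos. Math. 150 (2014).

\bibitem[JP]{JP} Z. Jiang, G. Pareschi, {\em Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

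\bibitem[KK]{KK} K. Kaveh, A. G. Khovanskii, {\em Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LP]{LP} R. Lazarsfeld, M. Popa, {\em Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. 182 (2010).

\bibitem[MS]{MS} M. Musta\c t\u a, K. Schwede, {\em A Frobenius variant of Seshadri constants}, Math. Ann. 358 (2014).

\bibitem[Na]{Na} A. M. Nadel, {\em The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. 4 (1991).

\bibitem[PP]{PP} G. Pareschi, M. Popa, {\em Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. 150 (2009).

\bibitem[Vo]{Vo} P. Vojta, {\em Mordell's conjecture over function fields}, Invent. Math. 98 (1989).

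\bibitem[Zh]{Zh} T. Zhang, {\em Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014).

\end{thebibliography}
\end{document}
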